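# Frobenius codes with linear distance and almost linear dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frobenius codes, introduced by Dutta and Kurur, are cyclic stabiliser codes over $\mathbb F_p$ whose length $n$ divides some $p^t+1$. The distance guaranteed by their construction is $O(\sqrt n)$. We prove unconditionally that there are Frobenius codes with distance $\Omega(n)$ and at least $n/(\ln n)^{2\ln\ln\ln n}$ logical qudits. Constant rate at this distance would give asymptotically good classical cyclic codes. We also construct explicit Frobenius codes of any rate below $1$ that correct $\Omega(n/\log n)$ errors in polynomial time. On qudits of dimension $p^2$ we obtain explicit, efficiently decodable, asymptotically good cyclic codes.

## 1. Introduction

Fix a prime $p$. We view $w=(u,v)\in\mathbb F_p^n\times\mathbb F_p^n$ as a word of length $n$ over $\mathbb F_p^2$. Its weight is its number of nonzero symbols.

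A *stabiliser code* is a subspace $S$ with $S\subseteq S^\perp$ for the form $u\cdot v'-v\cdot u'$. It encodes $k=n-\dim S$ qudits. Its *distance* $d$ is the least weight in $S^\perp\setminus S$. Its *pure distance* $d^*\le d$ is the least weight in $S^\perp\setminus\{0\}$. To *correct* an error $w$ is to find an element of $w+S$ from the syndrome $w+S^\perp$.

The code is *cyclic* if $S$ is shift-invariant. It is *linear* if $S$ is an $\mathbb F_{p^2}$-subspace under a fixed identification $\mathbb F_p^2\cong\mathbb F_{p^2}$. A *Frobenius length* is a divisor of some $p^t+1$ with $t\ge1$, and a *Frobenius code* is a cyclic stabiliser code of such a length.

### Previous results

Dutta and Kurur [1] characterised the linear Frobenius codes and constructed nonlinear ones. Their main construction gives $k=\deg g$ and distance at least the BCH distance of $h$, for suitable factors $g,h$ of $X^n-1$. It comes with efficient decoding up to half that bound. Proposition 5 below shows that this bound is always less than $p\sqrt n+1$. The later variants [2, 3] also rely on the BCH bound.

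The square root recurs for other cyclic families. A narrow-sense BCH code contains its dual only if its designed distance is $O(\sqrt n)$ [4]. Improving the square-root bound for self-dual cyclic codes is the subject of current work [5]. Recent cyclic constructions such as [6] give excellent codes at particular short lengths.

Counting arguments give linear distance in restricted cases. Random double circulant codes [7, 8] and additive cyclic codes [9] are asymptotically good as classical codes. For qubits, Kovalev, Dumer and Pryadko [10] proved a Gilbert–Varshamov-type bound for cyclic stabiliser codes built on a classical cyclic code with *irreducible* generator polynomial. It gives linear distance with $k=1$ at prime lengths having $2$ as a primitive root.

To my knowledge, no cyclic stabiliser codes with linear distance and $k=n^{1-o(1)}$ were known. Nor were any known with a polynomial-time decoder for $n^{1/2+\varepsilon}$ adversarial errors.

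Even classically, primitive BCH codes with linear designed distance have dimension $n^{1-\Omega(1)}$. At constant rate, BCH codes have distance of order $n/\log n$ [11]. Berlekamp and Justesen [12] reach order $n/\sqrt{\log n}$ under an Artin-type hypothesis. Whether asymptotically good cyclic codes exist is a long-standing problem [13].

### New results

Write $\Phi_r$ for the $r$-th cyclotomic polynomial.

**Theorem 1 (main theorem).** For every prime $p$ there is $\delta>0$ with the following property. For all large $m$ there is a Frobenius code over $\mathbb F_p$ of length $n=\Phi_{10}(p^{3^m})/\Phi_{10}(p)$ with
$$d^*\ge\delta n,\qquad k\ge \frac{n}{(\ln n)^{2\ln\ln\ln n}}.$$

**Theorem 2 (all lengths).**

(a) There is $\delta=\delta(p)>0$ such that every Frobenius length $n$ has a Frobenius code with $k=1$ and $d^*\ge\delta n$.

(b) For $0<R<1$ there is $c=c(p,R)>0$ such that, for every even $t\ge2$ and every $n\mid p^t+1$, there is a *linear* Frobenius code with $k\ge Rn$ and $d^*\ge cn/(t\ln t)$.

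For $n=p^t+1$, the bound in (b) is $\Omega(n/(\log n\log\log n))$.

**Theorem 3 (decoding).** For every $p$ and $0<R<1$ there are Frobenius codes of infinitely many lengths $n=p^t+1$ that have $k\ge Rn$ and correct $\Omega(n/\log n)$ errors. Construction and decoding take deterministic polynomial time.

**Theorem 4 (qudits of dimension $p^2$).** For every $p$ and every rate below $1/2$, there are cyclic additive stabiliser codes of at least that rate on $n=p^t+1$ qudits of dimension $p^2$, for infinitely many $t$, that correct $\Omega(n)$ errors. Construction and decoding take deterministic polynomial time.

The codes in Theorems 1–3 are generated by a pair $(g,ag)$, as in [1]. Theorems 1 and 2 are existence results with small constants, and I do not have efficient decoders for those codes. The rate in Theorem 1 tends slowly to zero. By Proposition 5(b), making it constant would solve the problem of good classical cyclic codes.

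Theorem 1 has two ingredients. Section 3 converts a classical cyclic code of linear distance into a Frobenius code of the same dimension and linear distance. It needs a condition on the length, but none on the generator polynomial. Section 4 constructs the classical codes.

## 2. Fourier description

Let $p\nmid n$ and let $\beta\in\overline{\mathbb F}_p$ be a primitive $n$-th root of unity. For a word $w\in(\mathbb F_p^e)^{\mathbb Z_n}$ put
$$\hat w(j)=\sum_x w_x\beta^{jx},\qquad \operatorname{spec}w=\{j\in\mathbb Z_n:\hat w(j)\ne0\}.$$
An *orbit* is an orbit of $j\mapsto pj$ on $\mathbb Z_n$. Every spectrum is a union of orbits. For a union of orbits $A$, the cyclic code
$$C_A=\{u\in\mathbb F_p^n:\operatorname{spec}u\subseteq A\}$$
has dimension $|A|$.

For each orbit $O$, choose $j_O\in O$ and put $E_O=\mathbb F_{p^{|O|}}$ and $w_O=\hat w(j_O)$. By the Chinese remainder theorem, $w\mapsto(w_O)_O$ is an isomorphism onto $\bigoplus_O E_O^e$. Shift-invariant subspaces correspond to direct sums of $E_O$-subspaces.

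Now let $n\mid p^t+1$ and write $\bar x=x^{p^t}$. This is an automorphism of $E_O$ of order at most two, so its fixed field $K_O$ satisfies
$$|K_O|\ge p^{|O|/2}.$$
The automorphism is nontrivial exactly when $2j_O\neq0$. Since $\hat u(-j)=\overline{\hat u(j)}$, Parseval's identity gives
$$u\cdot v'-v\cdot u'=\frac1n\sum_O \operatorname{Tr}_{E_O/\mathbb F_p}\big(u_O\overline{v'_O}-v_O\overline{u'_O}\big).\tag{1}$$
Thus the summands $E_O^2$ are nondegenerate and mutually orthogonal. For $a\in K_O$, the line $\{(x,ax)\}$ is its own orthogonal complement in $E_O^2$.

Given a union of orbits $A$ and *slopes* $a_O\in K_O$ for $O\not\subseteq A$, define
$$S(A,a)=\{w:\ w_O=0\text{ for }O\subseteq A,\quad v_O=a_Ou_O\text{ for }O\not\subseteq A\}.$$
This is a Frobenius code with $k=|A|$, and
$$S(A,a)^\perp=\{w:\ v_O=a_Ou_O\text{ for }O\not\subseteq A\}.$$
In the notation of [1] it is generated by $(g,ag)$, where $g=\prod_{j\in A}(X-\beta^j)$ and $a(\beta^{j_O})=a_O$.

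If $w_O\ne0$, at most one slope satisfies $v_O=a_Ou_O$. So for independent uniform slopes,
$$\Pr[w\in S(A,a)^\perp]\le p^{-|\operatorname{spec}w\setminus A|/2}.\tag{2}$$

The next proposition justifies the two comparisons made in the introduction. Part (b) is analogous to [10, Lemma 1].

**Proposition 5.**

(a) Let $f\ge2$. Suppose $h\mid X^n-1$ over $\mathbb F_{p^f}$ and the $f$ Frobenius conjugates of $h$ are pairwise coprime, as in [1, §§IV–V]. Then the BCH distance of $h$ is less than $p\sqrt n+1$.

(b) A Frobenius code $[[n,k,d]]_p$ with $k\ge1$ yields a classical cyclic code $[n,k,\ge d]_p$.

*Proof.* (a) Suppose the exponents of the roots of $h$, with respect to some primitive root, contain $I=\{b,\dots,b+D-1\}$. Then $I\cap p^iI=\varnothing$ in $\mathbb Z_n$ whenever $f\nmid i$. We must show $D<p\sqrt n$, so we may assume $D\ge p$.

One of the two largest powers of $p$ not exceeding $D$ is $P=p^i$ with $f\nmid i$. It satisfies $D/p^2<P\le D$. The integers $Py-x$ with $0\le x,y<D$ fill an interval of at least $PD$ integers. None of them is congruent to $b-Pb$ modulo $n$. Hence $D^2/p^2<PD<n$.

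(b) Each component $S_O$ is isotropic, so it has $E_O$-dimension $0$ or $1$. Let $A$ be the union of the orbits with $S_O=0$. Then $|A|=k$, and $(c,0)\in S^\perp\setminus S$ for every nonzero $c\in C_A$. ∎

Throughout, alphabets are $\mathbb F_p^e$ with $e\le4$. Put
$$H(x)=-x\ln x-(1-x)\ln(1-x)+4x\ln p\qquad(0<x\le 1/2).$$
A random symbol that is nonzero with probability at most $x$ has entropy at most $H(x)$. At most $\exp(sH(x))$ words of length $s$ have weight at most $xs$.

## 3. From classical cyclic codes to Frobenius codes

The bound (2) sees only the part of the spectrum outside $A$, which can be tiny compared with $A$. We therefore need to count light words in a supercode in terms of its *codimension* alone.

In the next two lemmas, $M$ is a shift-invariant subspace of $(\mathbb F_p^2)^{\mathbb Z_n}$. It contains a subspace $C$ of codimension $j$ whose nonzero words have weight at least $\Delta n$, where $0<\Delta\le1$. Let $M_T$ be the space of words of $M$ supported in $T\subseteq\mathbb Z_n$.

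**Lemma 6.** If $|T|\le\gamma n$ and $0<\gamma\le\Delta/2$, then $\dim M_T\le 8\gamma j/\Delta$.

*Proof.* Let $b=\dim M_T$. Choose $b$ scalar coordinates onto which $M_T$ projects bijectively.

Let $U\subseteq\mathbb Z_n$ with $|U|\le n/2$. By averaging, some shift $x$ moves at least $b/2$ of the chosen coordinates to positions outside $U$. Project $M_{U\cup(T+x)}$ onto those shifted coordinates. The projection is surjective, already on $M_{T+x}$, and its kernel contains $M_U$. Hence
$$\dim M_{U\cup(T+x)}\ge\dim M_U+b/2.$$

Start from $U=\varnothing$ and repeat this $h=\lfloor\Delta/(2\gamma)\rfloor\ge\Delta/(4\gamma)$ times. Throughout, $|U|\le\Delta n/2$. The final set therefore satisfies $M_U\cap C=0$, so $hb/2\le\dim M_U\le j$. ∎

**Lemma 7.** Let $0<\varepsilon\le1$ and $\gamma=\varepsilon\Delta/32$. Suppose $0<\delta\le\gamma/2$ and $H(4\delta)\le\varepsilon\gamma/8$. Let $X$ be the set of words of $M$ of weight at most $\delta n$. Then
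$$|X|\le2p^{\varepsilon j},$$
and $X=\{0\}$ if $j<\Delta/(8\delta)$.

*Proof.* If $X$ contains a nonzero word, Lemma 6 applied to its support gives $1\le8\delta j/\Delta$. This proves the second claim, and we may assume $j\ge1$.

Sample $s$ positions independently and uniformly, where
$$s=\left\lceil\frac{j\ln p+\ln4}{\gamma}\right\rceil\le\frac{4j\ln p}{\gamma}.$$
We claim that some sample has both of the following properties.

1. No word of $M$ with weight in $(\gamma n,2\gamma n]$ vanishes on the sample.
2. At least half of the words of $X$ have at most $4\delta s$ nonzero sampled symbols.

Since $4\gamma<\Delta$, distinct words of weight at most $2\gamma n$ lie in distinct cosets of $C$. So $M$ has at most $p^j$ such words, and property 1 fails with probability at most $p^j(1-\gamma)^s\le1/4$.

By Markov's inequality, a given word of $X$ has more than $4\delta s$ nonzero sampled symbols with probability at most $1/4$. By Markov's inequality again, property 2 fails with probability at most $1/2$. This proves the claim. Fix such a sample.

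Let $V$ be the set of words of $M$ that vanish on the sample and have weight at most $\gamma n$. By property 1, $V$ is closed under addition, so it is a subspace. Let $T$ be the union of the supports of its words. The average weight in $V$ is at least $(1-1/p)|T|$, so $|T|\le2\gamma n$. Lemma 6 gives
$$\dim V\le16\gamma j/\Delta=\varepsilon j/2.$$

Two words of $X$ with the same sampled symbols differ by an element of $V$, because $2\delta\le\gamma$. By property 2,
$$|X|/2\le \exp(sH(4\delta))\,|V|\le p^{\varepsilon j/2}\,p^{\varepsilon j/2}.\qquad∎$$

**Proposition 8 (transfer).** Given $0<\kappa<1/2$, $B>0$ and $0<\Delta\le1$, there is $\delta=\delta(p,\kappa,B,\Delta)>0$ with the following property. Let $n$ be a Frobenius length with
$$\sum_O p^{-\kappa|O|}\le B,\tag{3}$$
and let $C_A$ have distance at least $\Delta n$. Then some $S(A,a)$ has $d^*>\delta n$.

*Proof.* Put $\eta=(1/2-\kappa)/2$. Take $\delta$ small enough for Lemma 7 with $\varepsilon=\eta/2$, and choose the slopes at random.

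Group the nonzero words $w$ of weight at most $\delta n$ according to $J=\operatorname{spec}w\setminus A$. Those with a given $J$ lie in $M=C_{A\cup J}\times C_{A\cup J}$. This space contains $C=C_A\times C_A$ with codimension $2|J|$. By Lemma 7 there are at most $2p^{\eta|J|}$ such words, and there are none unless $|J|\ge j_0:=\Delta/(16\delta)$.

By (2), the expected number of these words in $S(A,a)^\perp$ is at most
$$\sum_{|J|\ge j_0}2p^{-(\kappa+\eta)|J|}\le2p^{-\eta j_0}\prod_O\big(1+p^{-\kappa|O|}\big)\le2p^{-\eta j_0}\exp(B),$$
where $J$ ranges over unions of orbits. This is less than $1$ when $\delta$ is small enough. ∎

## 4. A tower of cyclic codes

The next lemma is the cyclic concatenation of Berlekamp and Justesen [12], in a form that tracks orbit sizes. We will choose outer codes that make the orbits grow, so that the step can be repeated indefinitely.

For coprime $n$ and $N$, identify $\mathbb Z_{nN}$ with $\mathbb Z_n\times\mathbb Z_N$. The frequency $(i,y)$ denotes the character $(x,z)\mapsto\zeta^{ix}\xi^{yz}$, where $\zeta$ and $\xi$ have orders $n$ and $N$. Multiplication by $p$ acts on both coordinates.

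**Lemma 9.** Let $n,N,p$ be pairwise coprime. Let $A\subseteq\mathbb Z_n$ be a nonempty union of orbits, all of size $r$, and put $Q=p^r$. Let $Y\subseteq\mathbb Z_N$ be a nonempty union of cycles of $y\mapsto Qy$, all of size $s$. Suppose $Y$ lies within $D\le N$ consecutive residues.

Then there is a union of orbits $A'\subseteq\mathbb Z_{nN}$, all of size $rs$, with
$$|A'|=|A||Y|,\qquad d(C_{A'})\ge(N-D+1)\,d(C_A).$$

*Proof.* Let $I$ be a set of orbit representatives in $A$, and put
$$A'=\{p^h(i,y):i\in I,\ y\in Y,\ h\ge0\}.$$
Since $QY=Y$, the fibre of $A'$ over $p^hi$ is $p^hY$. This gives the size of $A'$. The power $p^h$ fixes $(i,y)$ exactly when $r\mid h$ and $Q^{h/r}y=y$. This gives the orbit size.

Let $0\ne c\in C_{A'}$ and put $f_i(z)=\sum_x c_{x,z}\zeta^{ix}$. The Fourier transform of $f_i$ is $\hat c(i,\cdot)$. So $f_i=0$ for $i\notin A$, and every column $c_{\cdot,z}$ lies in $C_A$.

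Since $f_{pi}=f_i^p$, some $i\in I$ has $f_i\ne0$. For this $i$,
$$f_i(z)=N^{-1}\sum_{y\in Y}\hat c(i,y)\,\xi^{-yz}.$$
This is a monomial times a nonzero polynomial of degree less than $D$ in $\xi^{-z}$. Hence at least $N-D+1$ columns are nonzero. ∎

### Proof of Theorem 1

**The lengths.** For $i\ge1$ put
$$r_i=10\cdot3^i,\qquad N_i=\Phi_{r_i}(p),\qquad n_m=N_1\cdots N_m=\frac{\Phi_{10}(p^{3^m})}{\Phi_{10}(p)}.$$
Since $\Phi_{10}(x)$ divides $x^5+1$, we have $n_m\mid p^{5\cdot3^m}+1$.

For $x\ge2$ we have $\Phi_{10}(x)\le x^4$ and
$$\Phi_{30}(x)=x^8+x^7-x^5-x^4-x^3+x+1\ge x^8.$$
As $N_i=\Phi_{30}(p^{3^{i-1}})$, it follows that
$$N_i\ge256^{3^{i-1}},\qquad n_i\le p^{0.4\,r_i}.\tag{4}$$

We use a standard fact: if a prime $\ell$ divides $\Phi_r(p)$, then the order of $p$ modulo $\ell$ is the prime-to-$\ell$ part of $r$. For $\ell\in\{2,3,5\}$, that part of $r_i$ is at least $6>\ell-1$. So none of these primes divides $N_i$, and $p$ has order exactly $r_i$ modulo every prime factor of $N_i$.

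Consequently the $N_i$ are pairwise coprime, and every nonzero element of $\mathbb Z_{N_i}$ has an orbit of size $r_i$.

A nonzero element of $\mathbb Z_{n_m}=\prod_{i\le m}\mathbb Z_{N_i}$ therefore has orbit size $r_i$, where $i$ is the index of its last nonzero coordinate. There are at most $n_i$ such elements. By (4),
$$\sum_O p^{-0.45|O|}\le1+\sum_{i\ge1}p^{-0.05\,r_i}\le1+\sum_{i\ge1}2^{-3^i/2}<2.$$
So (3) holds for every $m$, with $\kappa=0.45$ and $B=2$.

**The outer codes.** Fix $i\ge2$ and write
$$N=N_i,\qquad Q=p^{r_{i-1}},\qquad L=L_i=\lceil4i(\log_2i)^2\rceil.$$
Then $8\le L\le4i^3$, and (4) gives $N\ge2L^2$. Since $r_i=3r_{i-1}$, we have $1+Q+Q^2\equiv0\pmod N$.

Let $\|y\|$ be the least absolute value of an integer congruent to $y$ modulo $N$, and put
$$Y_i=\{y\ne0:\ \|y\|,\ \|Qy\|,\ \|Q^2y\|<2N/L\}.$$
This set is a union of cycles of size $3$ under multiplication by $Q$. It lies within $D$ consecutive residues, where $D-1<4N/L$.

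To bound its size, cut $[0,N)^2$ into $L^2$ half-open squares of side $N/L$. One square contains at least $N/L^2$ of the points $(y,\,Qy\bmod N)$. Subtracting one of these points from the others gives at least $N/L^2-1$ nonzero residues $y$ with $\|y\|,\|Qy\|<N/L$. They lie in $Y_i$, because $Q^2y=-y-Qy$. Hence
$$|Y_i|\ge N_i/(2L_i^2).$$

**The tower.** Start with $A_1=\mathbb Z_{N_1}\setminus\{0\}$, whose orbits have size $r_1$. Apply Lemma 9 successively with $Y_2,\dots,Y_m$. After the step with $Y_i$, all orbits have size $r_i$, as the next step requires. We obtain $A_m\subseteq\mathbb Z_{n_m}$ with
$$\frac{d(C_{A_m})}{n_m}\ge\Delta:=\frac1{N_1}\prod_{i\ge2}\Big(1-\frac4{L_i}\Big).$$
Here $\Delta>0$, because $L_i\ge8$ and $\sum1/L_i$ converges. The rate satisfies
$$\frac{|A_m|}{n_m}\ge\frac12\prod_{i=2}^m\frac1{2L_i^2}=\exp\big(-(2+o(1))\,m\ln m\big).$$

Put $n=n_m$. By (4), $\ln n\ge3^m$, so $m\le\ln\ln n/\ln3$. Since $2/\ln3<2$, for large $m$ we get
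$$|A_m|\ge n/(\ln n)^{2\ln\ln\ln n}.$$
Proposition 8 now gives a Frobenius code with $k=|A_m|$ and $d^*>\delta n$, where $\delta$ depends only on $p$. ∎

## 5. Arbitrary Frobenius lengths and linear codes

The next lemma adapts the entropy bound for light words in a fixed group code, used by Bazzi and Mitter [8]. It counts over all spectra at once, so it needs no hypothesis on the orbit sizes.

**Lemma 10.** Let $p\nmid n$ and $0<\delta\le1/2$. The set $W$ of words with weight at most $\delta n$ and $|\operatorname{spec}w|\le s$ has at most $\exp(2sH(\delta))$ elements, including $0$.

*Proof.* By Fourier inversion, the difference of two words of $W$ is a combination of at most $2s$ sequences $x\mapsto\beta^{-jx}$. If it vanishes at $x=0,\dots,2s-1$, it is zero by the Vandermonde determinant. So these positions, read modulo $n$, determine a word of $W$.

Let $w$ be uniform in $W$. Since $W$ is shift-invariant, each $w_x$ is nonzero with probability at most $\delta$. Subadditivity of entropy gives $\ln|W|\le2sH(\delta)$. ∎

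**Lemma 11.** For $0<\theta<1$ there is $c_\theta>0$ with the following property. Let $r\ge1$ be an integer, and let $0<\delta<1/2$ satisfy $rH(\delta)\le c_\theta$. Suppose a random set $M$ of words satisfies
$$\Pr[w\in M]\le\theta^{|\operatorname{spec}w|/r}$$
for every nonzero $w$ of weight at most $\delta n$. Then, with probability at least $3/4$, $M$ contains no such word.

*Proof.* Group the words according to $b=\lceil|\operatorname{spec}w|/r\rceil$. By Lemma 10, the expected number of them in $M$ is at most
$$\sum_{b\ge1}\big(\exp(2bc_\theta)-1\big)\,\theta^{b-1}.$$
By dominated convergence this tends to $0$ as $c_\theta\to0$. Choose $c_\theta$ so that it is at most $1/4$. ∎

### Proof of Theorem 2

(a) Take $A=\{0\}$ and random slopes. A nonzero word of weight less than $n$ is not constant, so at least half of its spectrum lies outside $A$. By (2), Lemma 11 applies to $S(A,a)^\perp$ with $r=1$ and $\theta=p^{-1/4}$.

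(b) Multiplication by an element of $\mathbb F_{p^2}\setminus\mathbb F_p$ is a $2\times2$ matrix over $\mathbb F_p$ with irreducible characteristic polynomial. Its two eigenlines have distinct slopes $\lambda_1,\lambda_2\in\mathbb F_{p^2}$.

Call an orbit $O$ *proper* if $2j_O\ne0$. For a proper orbit, $E_O$ has an automorphism of order two, so it contains $\mathbb F_{p^2}$. Since $t$ is even, $\mathbb F_{p^2}\subseteq K_O$. If $A$ contains the non-proper orbits and every slope lies in $\{\lambda_1,\lambda_2\}$, then $S(A,a)$ is invariant under the matrix. It is therefore a linear Frobenius code.

Put the non-proper orbits in $A$. Put each proper orbit in $A$ independently with probability $\rho=(1+R)/2$. Give each remaining orbit an independent uniform slope in $\{\lambda_1,\lambda_2\}$.

A nonzero word $w$ of weight less than $n/2$ is neither constant nor of period two. So its spectrum contains $b\ge1$ proper orbits. Orbits have size at most $2t$, so $|\operatorname{spec}w|\le2tb+2\le3tb$. At each of these $b$ orbits, $w$ satisfies the condition for membership in $S^\perp$ with probability at most $\theta=\rho+(1-\rho)/2<1$. These events are independent.

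Lemma 11 therefore applies with $r=3t$. Its condition $3tH(\delta)\le c_\theta$ holds for $\delta=c/(t\ln t)$ and all $t\ge2$, provided $c=c(p,R)$ is small enough. So $d^*>\delta n$ with probability at least $3/4$.

Finally, $\mathbb E[n-k]\le(1-R)n/2$. By Markov's inequality, $k\ge Rn$ with probability at least $1/2$. Some choice has both properties. ∎

## 6. Explicit codes with efficient decoding

We use Reed–Solomon checks, as in quantum Reed–Solomon codes [14], and keep the code cyclic by the method of [12]. Frequencies at which such checks are unavailable are absorbed into the stabiliser.

### Proof of Theorem 3

**The lengths.** Let $t_0\ge2$ be a power of two and let $q$ be an odd prime factor of $p^{t_0}+1$. One exists, because this number exceeds $2$ and is not divisible by $4$. The order of $p$ modulo $q$ is $2t_0$, so $q>2t_0$. Fix $t_0$ large enough that $1/q\le(1-R)/2$.

Let $q^b$ be the exact power of $q$ dividing $p^{t_0}+1$. For $m\ge0$ put
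$$t=t_0q^m,\qquad \ell=q^{b+m},\qquad n=p^t+1=\ell N.$$
By the lifting-the-exponent lemma, $\ell$ is the exact power of $q$ dividing $n$, and $p$ has order $2t$ modulo $\ell$. Thus $\gcd(\ell,N)=1$ and $\ell=\Theta(\log n)$.

Identify $\mathbb Z_n$ with $\mathbb Z_\ell\times\mathbb Z_N$, with roots of unity $\zeta,\xi$ of orders $\ell,N$. Call the sets of positions $\mathbb Z_\ell\times\{z\}$ *blocks*.

**The code.** Let $I$ be a set of representatives of the orbits of units of $\mathbb Z_\ell$. Since $p$ has order $2t$ modulo both $\ell$ and $n$, the frequencies $(i,y)\in I\times\mathbb Z_N$ lie in distinct orbits of size $2t$. These are all the orbits whose first coordinate is a unit.

Put $\tau=\lfloor(1-R)N/8\rfloor$ and define $S=S(A,a)$ as follows.

- Orbits whose first coordinate is a non-unit get slope $0$.
- For $i\in I$ and $0\le y<2\tau$, the orbit of $(i,y)$ gets slope $0$.
- For $i\in I$ and $2\tau\le y<4\tau$, the orbit of $(i,y)$ gets slope $1$.
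- The remaining orbits form $A$.

Then $k=(1-1/q)\,\ell\,(N-4\tau)\ge Rn$.

**The decoder.** We correct every error $w=(u,v)$ supported on at most $\tau$ blocks. For $i\in I$ put
$$U_i(z)=\sum_xu_{x,z}\zeta^{ix},\qquad V_i(z)=\sum_xv_{x,z}\zeta^{ix}.$$
Both $V_i$ and $V_i-U_i$ have at most $\tau$ nonzero entries.

The syndrome gives $v_O-a_Ou_O$ for every orbit outside $A$. In particular it gives $2\tau$ consecutive Fourier coefficients of $V_i$, and $2\tau$ consecutive Fourier coefficients of $V_i-U_i$. A vector of weight at most $\tau$ can be recovered from $2\tau$ consecutive Fourier coefficients in polynomial time, by Reed–Solomon syndrome decoding [11]. So we recover $U_i$ and $V_i$, and hence $\hat w$ at every frequency whose first coordinate is a unit.

At all other frequencies the syndrome gives $\hat v$. Let $w'$ be the word whose transform is $\hat w$ at the former frequencies and $(0,\hat v)$ at the latter. The transform of $w-w'$ is zero at the former and $(\hat u,0)$ at the latter. Hence $w-w'\in S$.

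All computations take place in $\mathbb F_{p^{2t}}$, which has fewer than $n^2$ elements. So construction and decoding take deterministic polynomial time. Finally, $\tau=\Omega(n/\log n)$. ∎

### Proof of Theorem 4

A qudit of dimension $p^2$ is a pair of qudits of dimension $p$. The alphabet is now $\mathbb F_p^4$, and the symplectic form is the sum of two copies of the earlier one. Keep $\ell,N,\tau,S$ from the last proof.

**The inner code.** The number $\ell$ is an odd Frobenius length. As in (1), $(\mathbb F_p^4)^{\mathbb Z_\ell}$ is the orthogonal sum of the spaces $E_O^4$. On each of them the symplectic form is $\ell^{-1}$ times the trace of the sesquilinear form
$$\psi(w,w')=\sum_{c=1,2}\big(u_c\overline{v'_c}-v_c\overline{u'_c}\big).$$
Choose independent uniform $\psi$-isotropic lines $\Lambda_O\subset E_O^4$, and put $\Lambda=\bigoplus_O\Lambda_O$. We claim that a fixed nonzero vector of $E_O^4$ is orthogonal to $\Lambda_O$ with probability at most $p^{-|O|/2}$.

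For $O=\{0\}$ every line is isotropic, and the probability is $(p^3-1)/(p^4-1)\le1/p$.

For $O\ne\{0\}$ write $|E_O|=Q^2$. A scalar multiple of $\psi$ is a nondegenerate Hermitian form. Its isotropic lines are the $(Q^2+1)(Q^3+1)$ points of the Hermitian surface in $\mathrm{PG}(3,Q^2)$. Every plane contains $Q^3+1$ or $Q^3+Q^2+1$ of these points [15]. So the probability is at most $1/Q$, which proves the claim.

Apply Lemma 11 with $r=1$ and $\theta=p^{-1/2}$. It gives $\delta=\delta(p)>0$ and a choice of $\Lambda$ for which every nonzero word of $\Lambda^\perp$ has weight greater than $\delta\ell$.

By Witt's theorem, some isometry of $(E_O^4,\psi)$ carries the $u_2$-axis to $\Lambda_O$. Restricting these isometries to the $(u_1,v_1)$-planes gives a linear injection
$$\iota:(\mathbb F_p^2)^{\mathbb Z_\ell}\to(\mathbb F_p^4)^{\mathbb Z_\ell},\qquad \Lambda^\perp=\operatorname{im}\iota\oplus\Lambda.$$
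It commutes with the shift and preserves the symplectic form. Exhaustive search finds $\Lambda$, $\iota$ and a minimum-weight word in each coset of $\Lambda^\perp$ in time $p^{O(\ell)}=n^{O(1)}$.

**Concatenation.** Apply $\iota$ to each block and put $S'=\iota(S)\oplus\Lambda^N$. This space is isotropic. It is invariant under $\mathbb Z_\ell\times\mathbb Z_N$, so it is cyclic. Its dimension is $2n-k$, so it encodes $k/2\ge Rn/2$ qudits of dimension $p^2$. Since $R<1$ is arbitrary, every rate below $1/2$ is reached.

**Decoding.** Let the error have weight at most $\delta\ell\tau/2=\Omega(n)$. The syndrome gives the coset of each block modulo $\Lambda^\perp$. Subtract from each block the stored minimum-weight word of its coset. The residual error has the form $\iota(w)+\lambda$ with $\lambda\in\Lambda^N$.

A block with at most $\delta\ell/2$ errors leaves a residual in $\Lambda^\perp$ of weight at most $\delta\ell$, which must be zero. So $w$ is supported on at most $\tau$ blocks.

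The pairings of $w$ with $S$ equal the pairings of the residual with $\iota(S)$, and these are known. The decoder of Theorem 3 therefore finds $w$ modulo $S$. This determines the error modulo $S'$. ∎
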